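\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\U}{\mathbf U}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\title[A short proof of Li's embedding]{A short proof of Li's embedding of quantum
affine $\mathfrak{sl}_n$ into quantum affine $\mathfrak{sl}_{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yiqiang Li constructed an embedding $\U(\hsl_n)\to\U(\hsl_{n+1})$ that sends one
Chevalley generator to a $v$-commutator. The main difficulty is to verify the
quantum Serre relations. We derive them from the Leibniz rule for twisted
commutators, uniformly for all $n\ge2$. Injectivity follows by induction on word
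length. The same proof applies to the contraction of a simple edge in any graph.
\end{abstract}

\maketitle

\section{Introduction}

Let $C=(c_{ij})_{i,j\in I}$ be a symmetric generalized Cartan matrix. Write
$[p]=(v^p-v^{-p})/(v-v^{-1})$, $x^{(p)}=x^p/[p]!$ and $[x,y]=xy-yx$. The quantum
group $\U(C)$ is the $\mathbb Q(v)$-algebra with generators $E_i,F_i,K_i^{\pm1}$
$(i\in I)$ and relations
\begin{gather*}
K_iK_j=K_jK_i,\qquad K_iK_i^{-1}=1=K_i^{-1}K_i, \tag{R1}\\
K_iE_j=v^{c_{ij}}E_jK_i,\qquad K_iF_j=v^{-c_{ij}}F_jK_i, \tag{R2}\\
[E_i,F_j]=\delta_{ij}H_i,\qquad\text{where } H_i=\frac{K_i-K_i^{-1}}{v-v^{-1}},
\tag{R3}\\
\sum_{p=0}^{1-c_{ij}}(-1)^pE_i^{(p)}E_jE_i^{(1-c_{ij}-p)}=0\qquad(i\ne j),
\tag{R4}\\
\sum_{p=0}^{1-c_{ij}}(-1)^pF_i^{(p)}F_jF_i^{(1-c_{ij}-p)}=0\qquad(i\ne j).
\tag{R5}
\end{gather*}
For $n\ge2$, the algebra $\U(\hsl_n)$ is the case $I=\mathbb Z/n\mathbb Z$,
$c_{ij}=2\delta_{i,j}-\delta_{i,j+1}-\delta_{i,j-1}$.

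\begin{thm}[{Li \cite[Theorem 2.1.1]{Li1}}]\label{main}
Let $n\ge2$, $0\le r\le n-1$ and $\ve=\pm1$. There is an injective algebra
homomorphism $\Phi_{r,\ve}\colon\U(\hsl_n)\to\U(\hsl_{n+1})$ such that
\[
E_r\mapsto E_rE_{r+1}-v^{\ve}E_{r+1}E_r,\qquad
F_r\mapsto F_{r+1}F_r-v^{-\ve}F_rF_{r+1},\qquad
K_r\mapsto K_rK_{r+1},
\]
and such that $(E_i,F_i,K_i)$ is sent to $(E_i,F_i,K_i)$ for $0\le i<r$ and to
$(E_{i+1},F_{i+1},K_{i+1})$ for $r<i\le n-1$.
\end{thm}

\subsection*{Previous proofs}
The version with $v=1$ appears in the work of Maksimau \cite{M}. We know of two
proofs of Theorem~\ref{main}, both due to Li.

The first \cite{Li1} expands the relations, treating $n>2$ and $n=2$ separately.
For $n=2$ one Serre relation has degree seven, and it is proved by several pages
of computation with iterated skew derivations. Injectivity is deduced from the
action on tensor spaces and the inverse system of affine $v$-Schur algebras.
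(As written in the arXiv version, this last step needs a supplement, because the
nonzero element $K_0\cdots K_{n-1}-1$ annihilates all these tensor spaces.)

The second \cite{Li2} extends the theorem to edge contractions of symmetrizable
Cartan data. It avoids checking the Serre relations by first constructing an
embedding of Hall algebras of quivers over finite fields.

\subsection*{What is new}
Our contribution is the proof. Its new ingredient is the identity \eqref{key},
which gives the difficult Serre relation by a short induction. No Serre relation
of degree greater than three is expanded, and $n=2$ is not a special case.

The existence of the homomorphism is proved from (R1)--(R5) alone. For injectivity
we use two textbook properties of a single quantum group, stated in
Section~\ref{inj}: the triangular decomposition and nondegeneracy. The proof in
\cite{Li1} uses the latter already for existence. We need no representations,
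Schur algebras, Hall algebras or braid group actions.

\section{Contracting an edge}

It is convenient to forget the shape of the diagram. Let $\U=\U(C)$, and let
$\U^+$, $\U^-$, $\U^0$ be the subalgebras generated by the $E_i$, the $F_i$ and
the $K_i^{\pm1}$, respectively. Give $\bigoplus_{i\in I}\mathbb Z\alpha_i$ the
bilinear form $\alpha_i\cdot\alpha_j=c_{ij}$, and grade $\U$ by
$|E_i|=\alpha_i$, $|F_i|=-\alpha_i$, $|K_i|=0$.

Fix $a,b\in I$ with $c_{ab}=-1$, and put $I'=(I\setminus\{a,b\})\sqcup\{*\}$.
Define
\[
\beta_*=\alpha_a+\alpha_b,\qquad e_*=E_aE_b-v^{-1}E_bE_a,\qquad
f_*=F_bF_a-vF_aF_b,\qquad k_*=K_aK_b,
\]
and $(\beta_j,e_j,f_j,k_j)=(\alpha_j,E_j,F_j,K_j)$ for $j\in I\setminus\{a,b\}$.
Then $C'=(\beta_i\cdot\beta_j)_{i,j\in I'}$ is again a symmetric generalized
Cartan matrix. Let $\U'=\U(C')$, with generators $E_i',F_i',K_i'$.

\begin{thm}\label{general}
There is an injective algebra homomorphism $\Phi\colon\U'\to\U$ with
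$E_i'\mapsto e_i$, $F_i'\mapsto f_i$, $K_i'\mapsto k_i$ for all $i\in I'$.
\end{thm}

\begin{proof}[Theorem~\ref{general} implies Theorem~\ref{main}]
Contracting the edge $\{r,r+1\}$ of the cycle $\mathbb Z/(n+1)\mathbb Z$ gives the
$n$-cycle, which is a double edge when $n=2$. Thus $\U'=\U(\hsl_n)$, with $*$
numbered $r$. For $\ve=-1$, take $(a,b)=(r,r+1)$; then $\Phi_{r,-1}=\Phi$. For
$\ve=1$, take $(a,b)=(r+1,r)$. The required images of $E_r,F_r$ are then
$-ve_*,-v^{-1}f_*$. So $\Phi_{r,1}$ is $\Phi$ composed with the automorphism of
$\U'$ that multiplies $E_*'$ by $-v$ and $F_*'$ by $-v^{-1}$ and fixes the other
generators.
\end{proof}

The rest of the paper proves Theorem~\ref{general}.

\section{The Serre relations}

We use the standard adjoint form of the Serre relations (cf.\ \cite[4.18]{J}).
For homogeneous $x,u,w\in\U^+$, put $\ad_x(u)=xu-v^{|x|\cdot|u|}ux$. The
definition gives the Leibniz rule
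\begin{equation}\label{leibniz}
\ad_x(uw)=\ad_x(u)\,w+v^{|x|\cdot|u|}\,u\,\ad_x(w).
\end{equation}
Suppose that $|x|\cdot|x|=2$ and $|x|\cdot|u|=1-N$ with $N\ge1$. If $L$ and $R$
denote left and right multiplication by $x$, the $v$-binomial theorem gives
\[
\ad_x^N(u)=\prod_{m=0}^{N-1}\bigl(L-v^{1-N+2m}R\bigr)u
=[N]!\sum_{p=0}^N(-1)^px^{(N-p)}ux^{(p)}.
\]
Hence (R4) says that $\ad_{E_i}^{\,1-c_{ij}}(E_j)=0$, and what we must prove is
\begin{equation}\label{goal}
\ad_{e_i}^{\,1-\beta_i\cdot\beta_j}(e_j)=0\qquad(i\ne j\text{ in }I').
\end{equation}
The case $i\ne*$ is the following lemma with $u=e_j$.

\begin{lem}\label{count}
Let $i\in I$, and let $u$ be a homogeneous polynomial in the $E_j$ with $j\ne i$.
Then $\ad_{E_i}^p(u)=0$ for all $p>-\alpha_i\cdot|u|$.
\end{lem}

\begin{proof}
We may assume $u=E_{j_1}\cdots E_{j_h}$. By \eqref{leibniz}, $\ad_{E_i}^p(u)$ is a
linear combination of products
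$\ad_{E_i}^{p_1}(E_{j_1})\cdots\ad_{E_i}^{p_h}(E_{j_h})$ with
$\sum_l p_l=p>-\sum_l c_{ij_l}$. In each product some $p_l$ exceeds $-c_{ij_l}$,
and that factor vanishes by (R4).
\end{proof}

For the case $i=*$, write
\[
x=E_a,\quad y=E_b,\quad e=e_*,\qquad X=\ad_x,\quad Y=\ad_y,\quad D=\ad_e.
\]
Then $Xy=e$, and the two Serre relations between $x$ and $y$ read
\[
Xe=0,\qquad Dy=ey-v\,ye=xy^2-[2]\,yxy+y^2x=0.
\]
By \eqref{leibniz}, for homogeneous $w$ we therefore have
\begin{align}
X(yw)&=v^{-1}y\,(Xw)+ew, & X(ew)&=v\,e\,(Xw), \label{left}\\
X(wy)&=(Xw)\,y+v^{\alpha_a\cdot|w|}we, & X(we)&=(Xw)\,e, \label{right}\\
D(yw)&=v\,y\,(Dw), & D(wy)&=(Dw)\,y. \label{Dy}
\end{align}
The next identity lets us exchange one factor $X$ for one factor $D$.

\begin{lem}\label{exchange}
Let $u\in\U^+$ be homogeneous and put $t=v^{\alpha_b\cdot|u|}$. For $p\ge1$,
\begin{equation}\label{key}
[p]\,DX^{p-1}u=X^pYu-v^{-p}\,y\,(X^pu)+t\,(X^pu)\,y.
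\end{equation}
\end{lem}

\begin{proof}
Put $s=v^{\alpha_a\cdot|u|}$. Induction on $p$, using \eqref{left},
\eqref{right} and $v^{-p}+v[p]=[p+1]=v^p+v^{-1}[p]$, gives
\begin{align*}
X^p(yu)&=v^{-p}\,y\,(X^pu)+[p]\,e\,(X^{p-1}u),\\
X^p(uy)&=(X^pu)\,y+[p]\,sv^{p-1}(X^{p-1}u)\,e.
\end{align*}
Subtract $t$ times the second line from the first. The left side becomes
$X^pYu$. The two terms containing $e$ combine to $[p]\,DX^{p-1}u$, because
$stv^{p-1}=v^{|e|\cdot(|u|+(p-1)\alpha_a)}$.
\end{proof}

\begin{prop}\label{serre}
Let $j\in I\setminus\{a,b\}$, $z=E_j$ and $N=1-c_{aj}-c_{bj}$. Then $D^Nz=0$.
\end{prop}

\begin{proof}
We show by induction on $d=0,1,\dots,N$ that
\[
D^dX^{N-d}Y^mz=0\qquad\text{for all }m\ge0.
\]
Let $d=0$. If $m>-c_{bj}$, then $Y^mz=0$ by (R4). If $m\le-c_{bj}$, then
Lemma~\ref{count} gives $X^NY^mz=0$, since $Y^mz$ is a polynomial in $E_b,E_j$ and
$-\alpha_a\cdot(m\alpha_b+\alpha_j)=m-c_{aj}<N$.

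Now assume the claim for some $d<N$. Take $p=N-d$ and $u=Y^mz$ in \eqref{key},
and apply $D^d$. By \eqref{Dy},
\[
[p]\,D^{d+1}X^{p-1}Y^mz
=D^dX^pY^{m+1}z-v^{d-p}\,y\,(D^dX^pY^mz)+t\,(D^dX^pY^mz)\,y.
\]
All three terms on the right vanish by the induction hypothesis, and $[p]\ne0$.
This completes the induction. The proposition is the case $d=N$, $m=0$.
\end{proof}

This proves \eqref{goal}, so the $e_i$ satisfy (R4). The automorphism
$E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ of $\U$ sends $e_*$ to
$-v^{-1}f_*$, and $e_j$ to $f_j$ for $j\neq *$. Hence the $f_i$ satisfy (R5).

\section{The other relations}

Relation (R1) is clear, and (R2) holds because $|e_j|=\beta_j=-|f_j|$. For
$i\ne j$, the elements $e_i$ and $f_j$ involve disjoint sets of vertices, so they
commute. For $i=j\ne*$, relation (R3) is a defining relation of $\U$.

It remains to compute $[e,f_*]$. By (R2) and (R3),
\[
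[e,F_a]=H_ay-v^{-1}yH_a=-yK_a^{-1},\qquad
[e,F_b]=xH_b-v^{-1}H_bx=K_bx.
\]
Since $[e,-]$ is a derivation, $vF_aK_b=K_bF_a$ and $vK_a^{-1}F_b=F_bK_a^{-1}$,
we get
\begin{align*}
[e,F_bF_a-vF_aF_b]
&=(K_bxF_a-vF_aK_bx)+(vyK_a^{-1}F_b-F_byK_a^{-1})\\
&=K_bH_a+H_bK_a^{-1}=\frac{k_*-k_*^{-1}}{v-v^{-1}}.
\end{align*}
Thus the homomorphism $\Phi$ exists.

\section{Injectivity}\label{inj}

We use two standard facts, valid for every $\U(C)$.
\begin{itemize}
\item[(T)] Multiplication $\U^-\otimes\U^0\otimes\U^+\to\U$ is a linear
isomorphism, and $\U^0$ is the Laurent polynomial ring in the $K_i$.
\item[(N)] An element of $\U^+$ that commutes with all $F_i$ is a scalar. So is an
element of $\U^-$ that commutes with all $E_i$.
\end{itemize}
For (T), see \cite[\S3.2]{L}. Fact (N) is \cite[Lemma 1.2.15]{L}, rewritten using
(T) and the commutator formulas of \cite[Proposition 3.1.6]{L}. Lusztig's
definition of $\U$ agrees with (R1)--(R5) by the quantum Gabber--Kac theorem
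\cite[Theorem 33.1.3]{L}. The argument below is the usual one for ideals of
Kac--Moody algebras (cf.\ \cite[Chapter 1]{K}).

The map $\Phi$ sends $\U'^-,\U'^0,\U'^+$ into $\U^-,\U^0,\U^+$, respectively. By
(T), it is the tensor product of these three restrictions, so it suffices to show
that each is injective. For $\U'^0$ this holds because the $\beta_i$ are linearly
independent.

Let $V_h\subset\U'^+$ be the span of the words of length at most $h$ in the
$E_i'$. Clearly $\Phi$ is injective on $V_0=\mathbb Q(v)$. Suppose that it is
injective on $V_{h-1}$, and hence, by (T), on $\U'^0V_{h-1}$. Let $u\in V_h$ with
$\Phi(u)=0$. By (R2) and (R3), each $[u,F_i']$ lies in $\U'^0V_{h-1}$. It also
lies in the ideal $\ker\Phi$, so it is zero. By (N), $u$ is a scalar, and
therefore $u=0$. By induction, $\Phi$ is injective on $\U'^+$.

The same argument with $E$ and $F$ interchanged applies to $\U'^-$. This proves
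Theorem~\ref{general}, and with it Theorem~\ref{main}. \qed

\begin{rem}
The symmetrizable case treated in \cite{Li2} requires only changes of notation.
There one has a Cartan datum with
$\alpha_a\cdot\alpha_a=\alpha_b\cdot\alpha_b=-2\,\alpha_a\cdot\alpha_b$, and
$c_{ij}=2(\alpha_i\cdot\alpha_j)/(\alpha_i\cdot\alpha_i)$. Keep the definition of
$\ad$ and all scalars of the form $v^{\mu\cdot\nu}$, such as $s$ and $t$. In the
exponents of the Serre relations and in the bound of Lemma~\ref{count}, replace
$\mu\cdot\nu$ by $2(\mu\cdot\nu)/(\mu\cdot\mu)$. Elsewhere in the formulas for
$e_*,f_*$ and the calculations with them, replace $v$ by
$v^{(\alpha_a\cdot\alpha_a)/2}$ and $K_i$ by Lusztig's $\tilde K_i$. If $\U'$ and
$\U$ are built on the same lattices, as in \cite{Li2}, take $\Phi$ to be the
identity on the Cartan part.
\end{rem}

\end{document}
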